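\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\LSH}{\mathrm{LSH}}
\newcommand{\LPSH}{\mathrm{LPSH}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Talagrand's tail inequality for log-subharmonic and
log-plurisubharmonic functions}
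\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Gauss space, Markov's inequality improves by a dimension-free factor
$\sqrt{\log t}$ for functions whose logarithm has Hessian bounded below. This is
the theorem of Eldan, Lee and Lehec behind the Gaussian case of Talagrand's
convolution conjecture. We determine what happens when convexity is weakened to
subharmonicity. A lower bound on the complex Hessian is enough: the optimal tail
bound on $\C^n$ is the same for every $n$, and for log-plurisubharmonic functions
it is asymptotic to $1/(t\sqrt{2\pi\log t})$. A lower bound on the Laplacian is
not enough: for log-subharmonic functions on $\R^n$ the optimal bound has order
$t^{-1}\min\{1,\sqrt{n/\log t}\}$, and we find its exact asymptotic constant.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, and let $f\ge0$ have
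mean at most one. Markov's inequality gives $\gamma_n(f\ge t)\le 1/t$, and
multiples of indicator functions show that nothing better holds in general. This
paper asks how much regularity of $f$ is needed to improve the bound by a factor
that does not depend on $n$.

The question goes back to M.~Talagrand \cite{talagrand}, who conjectured such an
improvement for functions on the discrete cube that have been smoothed by noise.
The Gaussian form of his conjecture asserts that
\begin{equation}\label{Tal}
  \gamma_n(f\ge t)\le\frac{C}{t\sqrt{\log t}},\qquad t>1,
\end{equation}
when $f=P_\tau g$. Here $P_\tau$ is the Ornstein--Uhlenbeck semigroup, $g\ge0$ has
mean one, and $C$ depends only on $\tau>0$. Ball, Barthe, Bednorz, Oleszkiewicz
and Wolff \cite{bbbow} proved this up to a factor $\log\log t$, with a constant
depending on $n$. R.~Eldan and J.~Lee \cite{eldan-lee} removed the dependence on
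$n$, and J.~Lehec \cite{lehec} removed the remaining iterated logarithms. A short
proof was recently given by A.~Shaposhnikov \cite{shaposhnikov}. For the problem
on the cube, see \cite{chen,lu-guo-fang}.

The proofs in \cite{eldan-lee,lehec} use one property of $P_\tau g$, namely
\emph{semi-log-convexity}:
\begin{equation}\label{semiconvex}
  \nabla^2\log f\ge-\beta I .
\end{equation}
They give \eqref{Tal}, with $C=C(\beta)$, for every $f$ of mean one satisfying
\eqref{semiconvex}. Gozlan, Madiman, Roberto and Samson \cite{gmrs} found the
optimal bound when $\beta=0$, and the same authors with X.-M.~Li \cite{glmrs}
studied semi-log-convex functions under other measures.

For the closely related phenomenon of hypercontractivity, subharmonicity is known
to do the work of convexity. S.~Janson \cite{janson} and E.~Carlen \cite{carlen}
proved a strong form of hypercontractivity for holomorphic functions. Graczyk,
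Kemp and Loeb \cite{gkl} showed that it requires only $\Delta\log f\ge0$: under
that hypothesis,
\begin{equation}\label{sHC}
  \|f(r\,\cdot)\|_{L^{1/r^2}(\gamma_n)}\le\|f\|_{L^1(\gamma_n)},\qquad 0<r\le1 .
\end{equation}
Bez, Nakamura and Tsuji \cite{bnt} obtained improved hypercontractive
inequalities from a lower bound on $\Delta\log f$. Inequality \eqref{sHC} improves
the tail of each dilate of $f$ by a power of $t$, but at the endpoint $r=1$ it
says nothing.

This raises the question whether \eqref{Tal} survives when \eqref{semiconvex} is
replaced by a bound on the Laplacian or on the complex Hessian. We have not seen
the question formulated in print, and we know of no earlier answer even for
$f=|F|^2$ with $F$ an entire function on $\C^n$. Such an $f$ satisfies
\eqref{semiconvex} only if $F$ is the exponential of a polynomial of degree at
most two. We answer both forms of the question, with the exact asymptotic
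constants.

\subsection{Statement of results}

We identify $\C^n$ with $\R^{2n}$ and give it the measure $\gamma_{2n}$. For
$\beta\ge0$ we consider two classes of nonnegative functions, defined precisely in
Section~\ref{sec:lsh}.
\begin{itemize}
\item The class $\LSH_\beta(\R^n)$ consists of those $f$ with
  $\Delta\log f\ge-\beta$. When $\beta=0$ these are the \textbf{log-subharmonic}
  functions.
\item The class $\LPSH_\beta(\C^n)$ consists of those $f$ for which the Laplacian
  of $\log f$ along each complex line is at least $-\beta$. When $\beta=0$ these
  are the \textbf{log-plurisubharmonic} functions.
\end{itemize}
The optimal tail bounds for the two classes are, for $t>1$,
\begin{align*}
  T_{n,\beta}(t)&=\sup\Big\{\gamma_n(f\ge t):
     f\in\LSH_\beta(\R^n),\ \int f\,d\gamma_n\le1\Big\},\\
  T^{\C}_{n,\beta}(t)&=\sup\Big\{\gamma_{2n}(f\ge t):
     f\in\LPSH_\beta(\C^n),\ \int f\,d\gamma_{2n}\le1\Big\}.
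\end{align*}

\begin{theorem}\label{main-complex}
Let $\beta\ge0$. Then $T^{\C}_{n,\beta}=T_{2,\beta}$ for every $n\ge1$. Every
$f\in\LPSH_\beta(\C^n)$ with $\int f\,d\gamma_{2n}\le1$ satisfies
\begin{equation}\label{complex-bound}
  \gamma_{2n}(f\ge t)\le\frac{2\sqrt{2+\beta}}{t\sqrt{\log t}},\qquad t>1,
\end{equation}
and
\[
  \lim_{t\to\infty}t\sqrt{\log t}\;\sup_{n}T^{\C}_{n,\beta}(t)
  =\sqrt{\frac{2+\beta}{4\pi}} .
\]
\end{theorem}

\begin{theorem}\label{main-real}
Let $n\ge1$ and $\beta\ge0$. Then
\begin{gather}
  T_{n,\beta}(t)\le\frac{2\sqrt{n+\beta}}{t\sqrt{\log t}},\qquad t>1,
  \label{real-bound}\\
  \lim_{t\to\infty}t\sqrt{\log t}\;T_{n,\beta}(t)=\sqrt{\frac{n+\beta}{4\pi}} .
  \label{real-limit}
\end{gather}
Moreover, there is an absolute constant $c>0$ such that
\begin{equation}\label{real-lower}
  T_{n,0}(t)\ge\frac ct\,\min\Big\{1,\sqrt{\frac{n}{\log t}}\Big\},\qquad t>1 .
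\end{equation}
\end{theorem}

Thus the order of $T_{n,0}(t)$ is determined for all $n$ and $t$. For
log-subharmonic functions, Markov's inequality is optimal up to an absolute
constant as long as $\log t\le n$.

The upper bounds in Theorem~\ref{main-real} come from
Theorem~\ref{explicit}, and the lower bounds from Propositions~\ref{lower-gauss}
and~\ref{lower-radial}. The identity $T^{\C}_{n,\beta}=T_{2,\beta}$ is
Theorem~\ref{dimension-free}. The remaining assertions of
Theorem~\ref{main-complex} are then the case $n=2$ of Theorem~\ref{main-real}.

\begin{corollary}\label{fock}
Let $F$ be an entire function on $\C^n$ with values in a complex Banach space,
let $0<p<\infty$, and suppose $\int\|F\|^p\,d\gamma_{2n}\le1$. Then
\[
  \gamma_{2n}\big(\|F\|^p\ge t\big)\le\frac{1+o(1)}{t\sqrt{2\pi\log t}},
  \qquad t\to\infty,
\]
where the $o(1)$ depends only on $t$. The constant $\sqrt{2\pi}$ is optimal for
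every $n$ and $p$, already for scalar $F$.
\end{corollary}

Since the bound does not involve the dimension, it extends to infinitely many
variables, and hence to hypoelliptic heat kernel measures on nilpotent complex Lie
groups. This is done in Section~\ref{sec:infinite}.

\begin{remark}
Theorem~\ref{main-complex} contains the theorem of Eldan, Lee and Lehec; see
Example~\ref{ex-convex}. The case $n=1$, $\beta=0$ of Theorem~\ref{main-real}
concerns log-convex functions and is covered by \cite{gmrs}. We do not determine
the exact value of $T_{2,0}(t)$ at a fixed $t$.
\end{remark}

\begin{remark}\label{credit}
The reduction from $\C^n$ to $\C$ is a localization argument in the sense of
Lov\'asz and Simonovits \cite{ls}. It is a deterministic form of Eldan's
stochastic localization \cite{eldan}. B.~Klartag \cite{klartag} used that process
to decompose $\gamma_{2n}$ into complex Gaussian measures on affine subspaces. The
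device of holding one integral fixed until the rank has dropped to one appears in
work of Eldan, Koehler and Zeitouni \cite{ekz}. We replace the stochastic process
by a parabolic maximum principle, in the manner of C.~Borell \cite{borell}.
\end{remark}

\section{Log-subharmonic functions}\label{sec:lsh}

Subharmonic and plurisubharmonic functions are upper semicontinuous and take
values in $[-\infty,\infty)$. We allow the constant $-\infty$. Their basic
properties can be found in \cite[Chapters 3 and 4]{hormander}.

\begin{definition}
Let $\beta\ge0$. A function $f:\R^n\to[0,\infty)$ belongs to $\LSH_\beta(\R^n)$ if
$\log f(x)+\frac{\beta}{2n}|x|^2$ is subharmonic. A function
$f:\C^n\to[0,\infty)$ belongs to $\LPSH_\beta(\C^n)$ if
$\log f(z)+\frac\beta4|z|^2$ is plurisubharmonic.
\end{definition}

In particular,
\[
  \LPSH_\beta(\C)=\LSH_\beta(\R^2),\qquad
  \LPSH_\beta(\C^n)\subset\LSH_{n\beta}(\R^{2n}).
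\]
The product of a function in $\LSH_\beta$ and a function in $\LSH_{\beta'}$ lies
in $\LSH_{\beta+\beta'}$. For $f$ in any of these classes, the sets $\{f\ge t\}$
are closed.

\begin{notation}
We write $\varphi$ for the density of $\gamma_n$, so that
$\varphi\in\LSH_n(\R^n)$. The letter $Z$ denotes a standard Gaussian vector in the
space at hand. Inner products on $\R^n$ are written $x\cdot y$.
\end{notation}

\begin{lemma}\label{jensen}
Let $q\in\LSH_N(\R^n)$ be Lebesgue integrable, let $\sigma>0$, and let $k$ be a
positive Borel function with $\E|\log k(Z)|<\infty$. Then for every $x$,
\[
  q(x)\le\exp\Big(\frac{N\sigma^2}{2}-\E\log k(Z)\Big)\,
  \E\big[q(x+\sigma Z)\,k(Z)\big].
\]
\end{lemma}

\begin{proof}
We may assume $q(x)>0$. The positive part of $\log q(x+\sigma Z)$ is integrable,
since $\log^+q\le q$ and $x+\sigma Z$ has a bounded density. Apply the sub-mean
value inequality to $\log q+\frac N{2n}|\cdot|^2$ on the spheres centered at $x$.
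As $\E|x+\sigma Z|^2=|x|^2+n\sigma^2$, this gives
\[
  \log q(x)\le\frac{N\sigma^2}2+\E\log q(x+\sigma Z).
\]
Add and subtract $\E\log k(Z)$, and use Jensen's inequality.
\end{proof}

\begin{lemma}\label{pointwise}
If $f\in\LSH_\beta(\R^n)\cap L^1(\gamma_n)$, then
\[
  f(x)\le e^{(\beta+|x|^2)/2}\int f\,d\gamma_n,\qquad x\in\R^n .
\]
\end{lemma}

\begin{proof}
Use Lemma~\ref{jensen} with $q=f\varphi$, $N=n+\beta$, $\sigma=1$ and
$k(z)=e^{|z|^2/2}$. The result is
$q(x)\le e^{\beta/2}(2\pi)^{-n/2}\int q$.
\end{proof}

\begin{lemma}\label{left-cont}
The function $T_{n,\beta}$ is nonincreasing and left continuous.
\end{lemma}

\begin{proof}
Monotonicity is clear. Let $t_j\uparrow t$, and choose $f_j\in\LSH_\beta(\R^n)$ of
mean at most one with $\gamma_n(f_j\ge t_j)\to T_{n,\beta}(t-)$. We may assume
that this limit is positive. The subharmonic functions
$v_j=\log f_j+\frac\beta{2n}|x|^2$ then do not tend to $-\infty$ locally
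uniformly, and by Lemma~\ref{pointwise} they are locally uniformly bounded above.
By the compactness theorem for subharmonic functions
\cite[Theorem 3.2.12]{hormander}, a subsequence converges in $L^1_{\mathrm{loc}}$
to a subharmonic function. Along a further subsequence, $f_j\to f$ almost
everywhere for some $f\in\LSH_\beta(\R^n)$. Fatou's lemma gives
$\int f\,d\gamma_n\le1$, and the reverse Fatou lemma gives
$\gamma_n(f\ge t)\ge T_{n,\beta}(t-)$.
\end{proof}

\section{Examples and special cases}

\subsection{Convex and holomorphic examples}

\begin{example}\label{ex-convex}
Suppose that $\log f+\frac\beta2|x|^2$ is convex on $\R^n$. A convex function of
$\Re z$ is plurisubharmonic, and $|\Re z|^2-\frac12|z|^2=\frac12\Re\sum_jz_j^2$ is
pluriharmonic. Hence $z\mapsto f(\Re z)$ belongs to $\LPSH_\beta(\C^n)$. Its law
under $\gamma_{2n}$ is the law of $f$ under $\gamma_n$. So \eqref{complex-bound}
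gives \eqref{Tal} under the hypothesis \eqref{semiconvex}, with
$C=2\sqrt{2+\beta}$.
\end{example}

\begin{example}\label{ex-holo}
If $F$ is an entire function with values in a complex Banach space, then
$\log\|F\|$ is plurisubharmonic. Indeed, it is upper semicontinuous, and it is the
supremum of $\log|\ell\circ F|$ over the functionals $\ell$ of norm at most one.
Thus $\|F\|^p\in\LPSH_0(\C^n)$ for every $p>0$.
\end{example}

\subsection{Ratios of Gaussian densities}

\begin{proposition}\label{lower-gauss}
We have
$\liminf_{t\to\infty}t\sqrt{\log t}\;T_{n,\beta}(t)\ge\sqrt{(n+\beta)/(4\pi)}$.
\end{proposition}

\begin{proof}
Let $P=\operatorname{diag}(p_1,\dots,p_n)$ have positive diagonal entries and
trace $n+\beta$. Let $g$ be the centered Gaussian density with covariance
$P^{-1}$, and put
\[
  f_a(x)=\frac{g(x-ae_1)}{\varphi(x)},\qquad a>0 .
\]
Then $\int f_a\,d\gamma_n=1$ and $\Delta\log f_a=-\beta$. For large $t$, choose
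$a$ so that $t=f_a(ae_1)=\sqrt{\det P}\,e^{a^2/2}$. Thus $a\sim\sqrt{2\log t}$.
With $Q(x)=\frac12x\cdot(I-P)x$, we have
\[
  f_a(ae_1+x)=t\,e^{ax_1+Q(x)} .
\]
Writing $x=(s/a,y)$, we find
\[
  a\,t\,\gamma_n(f_a\ge t)
  =\iint \mathbf 1_{\{s+Q(s/a,y)\ge0\}}\,e^{-s-Q(s/a,y)}\,g(s/a,y)\,ds\,dy .
\]
By Fatou's lemma, the lower limit of the right side as $a\to\infty$ is at least
\[
  \iint \mathbf 1_{\{s+Q(0,y)>0\}}\,e^{-s-Q(0,y)}\,g(0,y)\,ds\,dy
  =\int g(0,y)\,dy=\sqrt{\frac{p_1}{2\pi}} .
\]
Now let $p_1\to n+\beta$. (For $n=1$ there is no variable $y$, and
$p_1=1+\beta$.)
\end{proof}

\begin{remark}\label{entire-sharp}
When $n=2$ and $\beta=0$, the function $\log f_a$ is harmonic on $\C$. So for each
$p>0$ we can write $f_a=|F|^p$ with $F$ entire.
\end{remark}

\subsection{Radial functions}

\begin{proposition}\label{lower-radial}
Inequality \eqref{real-lower} holds.
\end{proposition}

\begin{proof}
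For $n\le2$, take $f=e^{ax_1-a^2/2}$ with $a=\sqrt{2\log t}$. Then
$\gamma_n(f\ge t)=\gamma_1([a,\infty))$, which is at least an absolute multiple of
$1/(t(1+a))$.

Let $n\ge3$. The law of $|Z|$ has density proportional to $e^{-V}$, where
$V(r)=r^2/2-(n-1)\log r$. For $\rho\ge\rho_0:=\sqrt n+1$ set
\[
  b=V'(\rho)=\rho-\frac{n-1}\rho\in[2,\rho],\qquad
  \kappa=\frac{b(n-1)}\rho,
\]
and
\[
  u(r)=\frac{b\rho}{n-2}\Big(1-\Big(\frac\rho r\Big)^{n-2}\Big).
\]
The function $u(|x|)$ is subharmonic on $\R^n$, and it is nonnegative exactly
where $|x|\ge\rho$. Write $S(\rho)=\gamma_n(|x|\ge\rho)$. We claim that
\begin{equation}\label{radial-mean}
  \int e^{u(|x|)}\,d\gamma_n\le C_0\,\frac{\rho}{\sqrt n}\,S(\rho)
\end{equation}
for an absolute constant $C_0$.

Let $w=u-V+V(\rho)$, so that $w(\rho)=w'(\rho)=0$. For $r\le\rho$ we have
$w''\le u''\le-\kappa$, hence $w(r)\le-\kappa(r-\rho)^2/2$. For $s\ge0$ we have
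$V'(\rho+s)\ge b$, and Bernoulli's inequality gives
$u'(\rho+s)=b(1+s/\rho)^{1-n}\le b^2/(b+\kappa s)$. Therefore
\[
  w'(\rho+s)\le-\tfrac12\min\{b,\kappa s\},\qquad
  w(\rho+s)\le-\tfrac s4\min\{b,\kappa s\}.
\]
It follows that $\int_0^\infty e^w\,dr\le4(b^{-1}+\kappa^{-1/2})$. On the other
hand, $V''\le2$ on $[\rho,\infty)$, so
\[
  \int_\rho^\infty e^{V(\rho)-V(r)}\,dr\ge\int_0^{1/b}e^{-bs-s^2}\,ds
  \ge\frac{1}{e^2b}.
\]
The ratio of these two integrals is at most
$4e^2(1+b/\sqrt\kappa)\le4e^2(1+\rho/\sqrt{n-1})$. This proves
\eqref{radial-mean}.

By the central limit theorem, $c_0:=\inf_n\gamma_n(|x|\ge\sqrt n+1)$ is positive.
Let $c_1=\min\{c_0,1/C_0\}$. The continuous function $\rho S(\rho)/\sqrt n$ is at
least $c_1$ at $\rho_0$ and tends to zero, so it equals $c_1/t$ for some
$\rho\ge\rho_0$. For this $\rho$, the function $f=te^{u(|x|)}$ has mean at most
one by \eqref{radial-mean}, and
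\[
  \gamma_n(f\ge t)=S(\rho)=\frac{c_1\sqrt n}{t\rho}.
\]
It remains to bound $\rho=\sqrt n+h$. Gaussian concentration gives
$S(\rho)\le e^{-h^2/2}$, so $c_1/t\le(1+h)e^{-h^2/2}$. Hence $h$ is at most an
absolute multiple of $1+\sqrt{\log t}$, and \eqref{real-lower} follows.
\end{proof}

\section{A maximal inequality and a partition of unity}

A function in $\LSH_N$ cannot concentrate on a layer much thinner than
$N^{-1/2}$. The next lemma makes this precise, and it is the source of the sharp
constant.

\begin{lemma}\label{maximal}
Let $N>0$, let $q\in\LSH_N(\R^n)$ be Lebesgue integrable, and let $e$ be a unit
vector. Then
\[
  \int_{e^\perp}\ \sup_{s\in\R}q(y+se)\,dy
  \le\sqrt{\frac N{2\pi}}\int_{\R^n}q(x)\,dx .
\]
For $n=1$ the left side means $\sup q$.
\end{lemma}

\begin{proof}
Take $e=e_1$, write $Z=(Z_1,Z')$, and let $M(y)=\int_\R q(s,y)\,ds$. Apply
Lemma~\ref{jensen} with $\sigma^2=1/N$ and $k(z)=e^{z_1^2/2}$. The exponential
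factor there equals one, so
\[
  q(s,y)\le\E\big[q(s+\sigma Z_1,\,y+\sigma Z')\,e^{Z_1^2/2}\big]
  =\sqrt{\frac N{2\pi}}\;\E M(y+\sigma Z').
\]
The right side does not depend on $s$. Take the supremum over $s$ and integrate
in $y$.
\end{proof}

We would like to use Lemma~\ref{maximal} in the radial direction, in which the
Gaussian density decays fastest. To do so we split the density into pieces, each
of which lives mostly near one ray.

\begin{notation}
Let $de$ be the uniform probability measure on the unit sphere $S^{n-1}$. For
$\lambda>0$ and $e\in S^{n-1}$, put
\[
  J(x)=\int_{S^{n-1}}\exp(\lambda\,x\cdot e)\,de,\qquad
  w_e(x)=\varphi(x)\,\frac{\exp(\lambda\,x\cdot e)}{J(x)} .
\]
Thus $\int w_e(x)\,de=\varphi(x)$.
\end{notation}

\begin{lemma}\label{partition}
The functions $w_e$ have the following properties.
\begin{enumerate}
\item\label{part-lsh} $w_e\in\LSH_{n+\lambda^2}(\R^n)$.
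\item\label{part-decay} $-e\cdot\nabla w_e(x)\ge(x\cdot e-\lambda)\,w_e(x)$
  whenever $x\cdot e\ge0$.
\item\label{part-radial}
  $\int_{S^{n-1}}(x\cdot e)\,w_e(x)\,de\ge\big(|x|-\frac n{2\lambda}\big)\varphi(x)$
  for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta J=\lambda^2J$, we have $\Delta\log J\le\lambda^2$. This gives
item~\ref{part-lsh}.

Write $J(x)=j(\lambda|x|)$, where $j(r)=\sum_{k\ge0}a_kr^{2k}$ has positive
coefficients. Let $m=j'/j$, so that $0\le m\le1$ on $[0,\infty)$. The vector
$\nabla\log J(x)$ is a nonnegative multiple of $x$, and
\[
  -e\cdot\nabla\log w_e(x)=x\cdot e-\lambda+e\cdot\nabla\log J(x).
\]
This gives item~\ref{part-decay}.

The integral in item~\ref{part-radial} equals $|x|\,m(\lambda|x|)\,\varphi(x)$, so
it suffices to show that $r(1-m(r))\le n/2$ for $r>0$. The equation
$\Delta J=\lambda^2J$ says that $a_k=(2k+2)(2k+n)a_{k+1}$. By the Cauchy--Schwarz
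inequality,
\[
  j^2\le\Big(\sum_k\frac{a_kr^{2k}}{2k+n}\Big)\Big(\sum_k(2k+n)a_kr^{2k}\Big)
  =\frac{j'}{r}\,(rj'+nj).
\]
Hence $r(1-m^2)\le nm$, and $r(1-m)\le nm/(1+m)\le n/2$.
\end{proof}

\section{Localization to complex lines}

In this section we show that an inequality between two integrals holds for all
complex Gaussian measures once it holds for those carried by complex lines. No
subharmonicity is involved. See Remark~\ref{credit} for the antecedents of the
argument.

\begin{notation}
For $a\in\C^n$ and a Hermitian matrix $C\ge0$, let $\mu_{a,C}$ be the law of
$a+C^{1/2}Z$, where $Z$ has law $\gamma_{2n}$. We have
$\mu_{a,C}*\mu_{a',C'}=\mu_{a+a',C+C'}$. If $C=bb^*$ with $b\in\C^n$, then
$\mu_{a,C}$ is the law of $a+\xi b$, where $\xi\in\C$ has law $\gamma_2$.
\end{notation}

\begin{proposition}\label{localization}
Let $\theta,\kappa>0$ with $\kappa\theta<1$. Let $f:\C^n\to[0,\infty)$ be
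continuous with $f(z)=O(e^{\kappa|z|^2/2})$, let $A\subset\C^n$ be closed, and let
$\chi\in C^2(\R)$ be bounded. Suppose that
\begin{equation}\label{two-integrals}
  \mu_{a,C}(A)\le\chi\Big(\int f\,d\mu_{a,C}\Big)
\end{equation}
for all $a\in\C^n$ and all $0\le C\le\theta I$ of rank at most one. Then
\eqref{two-integrals} holds for all $a\in\C^n$ and all $0\le C\le\theta I$.
\end{proposition}

\begin{proof}
Put $\Phi(a,C)=\int f\,d\mu_{a,C}$ and $\Psi(a,C)=\mu_{a,C}(A)$. On the set
$\C^n\times\{0\le C\le\theta I\}$, the function $\Phi$ is continuous by dominated
convergence, and $\Psi$ is upper semicontinuous because $A$ is closed. So for
$\varepsilon>0$ the function
\[
  W(a,C)=\Psi(a,C)-\chi(\Phi(a,C))-\varepsilon\big(|a|^2+3\tr C\big)
\]
is upper semicontinuous. It tends to $-\infty$ as $|a|\to\infty$, uniformly in
$C$. Hence it attains its maximum at some point $(a,C)$. We claim that
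$\rank C\le1$ at that point.

Suppose instead that the range $H$ of $C$ has complex dimension at least two. The
measure $\mu_{0,C}$ is a nondegenerate Gaussian measure on $H$, so
$v\mapsto\Phi(a+v,C)$ is smooth on $H$. Its differential at $v=0$ is the real part
of a complex linear functional on $H$. Choose a unit vector $b\in H$ in the kernel
of this functional. Then
\begin{equation}\label{gradient-zero}
  \nabla_\zeta\,\Phi(a+\zeta b,C)\big|_{\zeta=0}=0,\qquad\zeta\in\C=\R^2 .
\end{equation}

Since $b\in H$, there is $\tau_0>0$ with $C_0:=C-\tau_0bb^*\ge0$. Let $G$ stand
for either $\Phi$ or $\Psi$. For $\tau<\tau_0$,
\[
  G(a+\zeta b,\,C-\tau bb^*)
  =\E\,G\big(a+(\zeta+\sqrt{\tau_0-\tau}\,\xi)\,b,\ C_0\big).
\]
This is a Gaussian convolution of a nonnegative function. Because
$\kappa\theta<1$, it is finite for all $\zeta$ and all $\tau$ in a neighborhood of
$0$. It is therefore smooth near $(\zeta,\tau)=(0,0)$, and it is annihilated there
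by
\[
  \mathcal L=\partial_\tau+\tfrac12\Delta_\zeta .
\]

Now let $h(\zeta,\tau)=W(a+\zeta b,\,C-\tau bb^*)$, and compute $\mathcal Lh$ at
$(0,0)$. The term $\Psi$ contributes nothing. By \eqref{gradient-zero},
\[
  \mathcal L[\chi(\Phi)]
  =\chi'(\Phi)\,\mathcal L\Phi+\tfrac12\chi''(\Phi)\,|\nabla_\zeta\Phi|^2=0 .
\]
Finally, $\mathcal L\big[|a+\zeta b|^2+3\tr(C-\tau bb^*)\big]=2-3=-1$. Thus
$\mathcal Lh(0,0)=\varepsilon>0$. But $(0,0)$ maximizes $h$ on
$\C\times[0,\tau_0]$, so $\partial_\tau h\le0$ and $\Delta_\zeta h\le0$ there.
This contradiction proves the claim.

By the hypothesis, $W\le0$ at its maximum point, and hence everywhere. Let
$\varepsilon\to0$.
\end{proof}

\section{Proofs of the main results}

\subsection{The log-subharmonic case}

\begin{theorem}\label{explicit}
Let $f\in\LSH_\beta(\R^n)$ with $\int f\,d\gamma_n\le1$. Then for all
$t\ge e^{\beta/2}$ and $\lambda>0$,
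\begin{equation}\label{explicit-eq}
  \Big(\sqrt{2\log t-\beta}-\lambda-\frac n{2\lambda}\Big)\;t\,\gamma_n(f\ge t)
  \le\sqrt{\frac{n+\beta+\lambda^2}{2\pi}} .
\end{equation}
\end{theorem}

\begin{proof}
Let $A=\{f\ge t\}$. Fix $e\in S^{n-1}$ and $y\in e^\perp$. We first show that
\begin{equation}\label{line}
  t\int_\R\mathbf 1_A(y+se)\,(s-\lambda)_+\,w_e(y+se)\,ds
  \le\sup_{s\in\R}\,(fw_e)(y+se).
\end{equation}
We may assume that the closed set $\{s\ge\lambda:y+se\in A\}$ is not empty. Let
$s_0$ be its least element. By item~\ref{part-decay} of Lemma~\ref{partition}, the
integral in \eqref{line} is at most
\[
  -\int_{s_0}^\infty\frac{d}{ds}w_e(y+se)\,ds\le w_e(y+s_0e).
\]
Since $t\le f(y+s_0e)$, this proves \eqref{line}.

By item~\ref{part-lsh} of Lemma~\ref{partition}, $fw_e$ belongs to
$\LSH_{n+\beta+\lambda^2}(\R^n)$. Also
$\iint fw_e\,dx\,de=\int f\,d\gamma_n\le1$, so $fw_e$ is integrable for almost
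every $e$. Integrate \eqref{line} over $y$, apply Lemma~\ref{maximal}, and then
average over $e$. We obtain
\begin{equation}\label{averaged}
  t\int_A\int_{S^{n-1}}(x\cdot e-\lambda)_+\,w_e(x)\,de\,dx
  \le\sqrt{\frac{n+\beta+\lambda^2}{2\pi}} .
\end{equation}
By item~\ref{part-radial} of Lemma~\ref{partition}, the inner integral is at least
$\big(|x|-\frac n{2\lambda}-\lambda\big)\varphi(x)$. By Lemma~\ref{pointwise},
$|x|\ge\sqrt{2\log t-\beta}$ on $A$. So \eqref{averaged} implies
\eqref{explicit-eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-real}]
Write $N=n+\beta$ and $L=\log t$. If $L\le4N$, then \eqref{real-bound} follows
from Markov's inequality. If $L>4N$, take $\lambda=\sqrt{n/2}$ in
\eqref{explicit-eq}. The factor in parentheses is then
\[
  \sqrt{2L-\beta}-\sqrt{2n}\ge\sqrt{7L/4}-\sqrt{L/2}\ge\tfrac12\sqrt L,
\]
and the right side is at most $\sqrt{3N/(4\pi)}\le\frac12\sqrt N$. This proves
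\eqref{real-bound}.

For fixed $\lambda$, inequality \eqref{explicit-eq} gives
\[
  \limsup_{t\to\infty}t\sqrt{\log t}\;T_{n,\beta}(t)
  \le\sqrt{\frac{N+\lambda^2}{4\pi}} .
\]
Letting $\lambda\to0$ and using Proposition~\ref{lower-gauss}, we get
\eqref{real-limit}. Inequality \eqref{real-lower} is
Proposition~\ref{lower-radial}.
\end{proof}

\subsection{The log-plurisubharmonic case}

\begin{theorem}\label{dimension-free}
For all $n\ge1$, $\beta\ge0$ and $t>1$, we have
$T^{\C}_{n,\beta}(t)=T_{2,\beta}(t)$.
\end{theorem}

\begin{proof}
If $g\in\LSH_\beta(\R^2)$, then $z\mapsto g(z_1)$ belongs to $\LPSH_\beta(\C^n)$.
Hence $T^{\C}_{n,\beta}\ge T_{2,\beta}$.

For the converse, let $f\in\LPSH_\beta(\C^n)$ have mean at most one, with
$f\not\equiv0$. Fix $\eta\in(1,t)$, and let $\theta\in(0,1)$ satisfy
$\theta^{-n}<\eta$. Since $\mu_{0,\theta I}\le\theta^{-n}\gamma_{2n}$, we have
$\int f\,d\mu_{0,\theta I}<\eta$.

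We first replace $f$ by a smooth majorant. Let $v=\log f+\frac\beta4|z|^2$. For
$0<\delta\le1$, let $v_\delta$ be the convolution of $v$ with a standard radial
mollifier supported in the ball of radius $\delta$. The functions $v_\delta$ are
smooth and plurisubharmonic, and they decrease to $v$ as $\delta\downarrow0$. Put
\[
  f_\delta=\exp\Big(v_\delta-\frac\beta4|z|^2\Big)\in\LPSH_\beta(\C^n).
\]
Lemma~\ref{pointwise}, applied in $\LSH_{n\beta}(\R^{2n})$, gives
\[
  \log f_\delta(z)\le\frac{n\beta}2
  +\Big(\frac12+\frac\beta4\Big)(|z|+1)^2-\frac\beta4|z|^2 .
\]
So for a fixed $\kappa\in(1,1/\theta)$ we have
$f_\delta=O(e^{\kappa|z|^2/2})$, uniformly in $\delta$. By dominated convergence
we can choose $\delta$ with
\[
  m:=\int f_\delta\,d\mu_{0,\theta I}<\eta .
\]

Set $A=\{f_\delta\ge t\}$ and $T=T_{2,\beta}(t/\eta)$. Choose a smooth function
$\chi:\R\to[T,1]$ with $\chi(m)=T$ and $\chi=1$ on $[\eta,\infty)$. We check the
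hypothesis of Proposition~\ref{localization} for $f_\delta$, $A$ and $\chi$.

Let $C=bb^*$ with $|b|^2\le\theta$, and put $g(\zeta)=f_\delta(a+\zeta b)$. The
restriction of $v_\delta$ to a complex line is subharmonic, so
\[
  \Delta_\zeta\log g\ge-\beta|b|^2\ge-\beta .
\]
Thus $g\in\LSH_\beta(\R^2)$. We have
$\int g\,d\gamma_2=\int f_\delta\,d\mu_{a,C}$ and
$\gamma_2(g\ge t)=\mu_{a,C}(A)$. If $\int g\,d\gamma_2\ge\eta$, the right side of
\eqref{two-integrals} equals one. Otherwise $g/\eta$ has mean at most one, and so
$\mu_{a,C}(A)\le T$. In both cases \eqref{two-integrals} holds.

Proposition~\ref{localization} now gives
\[
  \mu_{0,\theta I}(f\ge t)\le\mu_{0,\theta I}(A)\le\chi(m)=T_{2,\beta}(t/\eta).
\]
As $\theta\uparrow1$, the measures $\mu_{0,\theta I}$ converge to $\gamma_{2n}$ in
total variation. Hence $\gamma_{2n}(f\ge t)\le T_{2,\beta}(t/\eta)$. Let
$\eta\downarrow1$ and use Lemma~\ref{left-cont}.
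\end{proof}

Theorem~\ref{main-complex} follows from Theorems~\ref{dimension-free}
and~\ref{main-real}. The bound in Corollary~\ref{fock} follows from
Example~\ref{ex-holo}, and its optimality from Remark~\ref{entire-sharp}.

\begin{remark}
The proof shows where the two classes differ. Plurisubharmonicity passes to every
complex line, whereas subharmonicity does not pass to subspaces. By
Proposition~\ref{lower-radial}, no argument that uses only the subharmonicity of
$\log f$ on the whole space can give a dimension-free bound of the form
\eqref{Tal}.
\end{remark}

\section{Infinitely many variables}\label{sec:infinite}

Let $\xi_1,\xi_2,\dots$ be independent complex random variables with law
$\gamma_2$. Call a random vector $X$ in $\C^k$ a \textbf{holomorphic chaos} if,
for some $d$, each coordinate of $X$ is an $L^2$ limit of holomorphic polynomials
of degree at most $d$ in the $\xi_j$.

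\begin{theorem}\label{chaos}
Let $X$ be a holomorphic chaos in $\C^k$, and let $f\in\LPSH_0(\C^k)$ satisfy
$\E f(X)\le1$. Then $\Prob(f(X)\ge t)\le T_{2,0}(t)$ for all $t>1$.
\end{theorem}

\begin{proof}
The monomials in the $\xi_j$ are orthogonal, so $X$ is the sum of an orthogonal
series of monomials of degree at most $d$. Fix $n$. Grouping the terms gives a
finite sum
\[
  X=\sum_{|\alpha|\le d}X_\alpha\,\xi_1^{\alpha_1}\cdots\xi_n^{\alpha_n},
\]
in which the $X_\alpha$ depend only on $\xi_{n+1},\xi_{n+2},\dots$. The random
function $g(z)=f(\sum_\alpha X_\alpha z^\alpha)$ belongs to $\LPSH_0(\C^n)$. With
$f_n(z)=\E g(z)$, we have
\[
  \E[f(X)\mid\xi_1,\dots,\xi_n]=f_n(\xi_1,\dots,\xi_n).
\]

By Lemma~\ref{pointwise}, $g(z)\le e^{|z|^2/2}\int g\,d\gamma_{2n}$, and the last
integral has expectation at most one. So $f_n$ is finite, and it is upper
semicontinuous by the reverse Fatou lemma. Recall that a nonnegative function is
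log-plurisubharmonic if and only if its product with $e^{\Re\ell}$ is
plurisubharmonic for every complex linear form $\ell$. By Fubini's theorem this
property passes from $g$ to $f_n$. Thus $f_n\in\LPSH_0(\C^n)$, and its mean is at
most one.

The martingale $f_n(\xi_1,\dots,\xi_n)$ converges to $f(X)$ almost surely. For
$1<t'<t$, Theorem~\ref{dimension-free} therefore gives
\[
  \Prob(f(X)\ge t)\le\liminf_{n\to\infty}\gamma_{2n}(f_n\ge t')\le T_{2,0}(t').
\]
Let $t'\uparrow t$ and use Lemma~\ref{left-cont}.
\end{proof}

Now let $G$ be a connected, simply connected, nilpotent complex Lie group. Let $V$
be a complex subspace of its Lie algebra, with a Hermitian inner product, and let
$B$ be a Brownian motion in $V$. Let $g_s$ solve the left-invariant Stratonovich
equation driven by $B$, starting at the identity. The law $\nu_s$ of $g_s$ is the
heat kernel measure of the sub-Laplacian determined by $V$. This operator is
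hypoelliptic when $V$ generates the Lie algebra.

\begin{corollary}
Let $s>0$, and let $f$ be a log-plurisubharmonic function on $G$ with
$\int f\,d\nu_s\le1$. Then
\[
  \nu_s(f\ge t)\le T_{2,0}(t)\le\frac{2\sqrt2}{t\sqrt{\log t}},\qquad t>1 .
\]
\end{corollary}

\begin{proof}
The exponential map of $G$ is biholomorphic, so by Theorem~\ref{chaos} it suffices
to show that $X=\exp^{-1}(g_s)$ is a holomorphic chaos. On a nilpotent group, the
Chen--Strichartz formula \cite{castell} expresses $X$ as a finite linear
combination of iterated Stratonovich integrals of Lie brackets of $dB$. The
bracket is complex bilinear, so these integrals involve the complex coordinates
$B^j$ of $B$ and not their conjugates. The covariations $[B^j,B^l]$ vanish, so
they coincide with It\^o integrals. They are therefore $L^2$ limits of holomorphic
polynomials of bounded degree in the increments of the $B^j$. Expanding the
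derivative of $B$ in a real orthonormal basis of $L^2[0,s]$, we can write each
increment as a complex linear series in one independent sequence
$\xi_1,\xi_2,\dots$. These series converge in every $L^p$ with $p<\infty$. Hence
$X$ is a holomorphic chaos.
\end{proof}

\end{document}
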